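\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle_T}
\newcommand{\st}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\begin{center}
{\Large \bf Realizable Continuous Models of Fractal Media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 7mm

\begin{abstract}
Continuous models replace a fractal medium by a power-law density of states.
We determine exactly which of these models are scale averages of an actual mass
distribution: they are the completely positive ones. For each such model we
construct a medium. In three dimensions the criterion reduces to inversion
symmetry for mass dimension $D\le1$, and to positivity of the Fourier transform
for $D\ge2$. For every $1<D<2$ we prove that positivity of the Fourier transform
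is insufficient. Sharp bounds on anisotropy, the admissible product measures and
a Galilean invariant equation of continuity are derived.
\end{abstract}

\section{Introduction}

Tarasov \cite{T05} proposed to describe a homogeneous medium of mass dimension
$D$ by the Riesz fractional integral, with density $|z|^{D-3}$, and showed that
this integral gives a mass proportional to $r^D$ in a centred ball of radius $r$.
The approach has since been extended to product densities
$\prod_k|z_k|^{\alpha_k-1}$ and to other anisotropic continua
\cite{LO,T14,Cal,Bal}. In these works the density is postulated. The mass law
cannot select it, because $c(z/|z|)|z|^{D-3}$ gives the same law for every
angular factor $c$. We therefore ask which densities belong to actual media.

Some averaging is needed to pose this question. By Marstrand's theorem
\cite{Mar}, if $r^{-D}\mu(B(x,r))$ has a positive finite limit as $r\to0$ on a
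set of positive $\mu$-measure, then $D$ is an integer. Averages that connect
Cantor sets with fractional integrals are considered in \cite{NZG}. We use the
logarithmic average over scales of Bedford and Fisher \cite{BF}, taken around a
material point as in the work of Z\"ahle \cite{Z}. Its existence for
self-similar sets, including those generated with rotations, is covered by the
tangent distributions of Bandt and Graf \cite{Gr}. M\"orters and Preiss
\cite{MP} proved that tangent measure distributions have the Palm property,
which implies symmetry of the averaged mass. The possible laws of magnified
measures were described in \cite{H,KSS}. These are the closest results that we
know, and they do not identify the mean densities that can occur. For ordinary
random media the analogous realizability problem is discussed in \cite{Tor}.

In this paper we give a necessary and sufficient condition, for all $0<D<n$ in
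$\RR^n$. The cones that appear in it are taken from copositive optimization
\cite{DDFV}. We also find the exact range of $D$ in which the condition reduces
to positive definiteness.

Section 2 defines the model of a medium, and Section 3 states the theorem.
Necessity is proved in Section 4 and sufficiency in Section 5. Section 6 treats
layered models. In Section 7 we construct positive definite densities that belong
to no medium. Sections 8 and 9 apply the theorem to fractional integrals and to
the equation of continuity, and Section 10 concludes.

\section{Mass Dimension and Scale Averages}

Fix $n\ge2$ and $0<D<n$. Balls $B(x,r)$ are closed, and $S$ is the unit sphere.
We write $\alpha(\varphi)=\int\varphi\,d\alpha$, and $a\asymp b$ when $a/b$ lies
between positive constants.

A {\it medium} is a nonzero finite Borel measure $\mu$ on $\RR^n$. The mass seen
from $x$ is $\mu_x(W)=\mu(x+W)$. The scale average of a finite measure $\alpha$ is
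\be \label{av}
\av{\alpha}(W)=\frac1T\int_{e^{-T}}^1\frac{\alpha(rW)}{r^D}\,\frac{dr}{r}.
\ee

\st{Definition.}{A nonzero Radon measure $\gamma$ is the continuous model of the
medium $\mu$ if, for $\mu$-almost every $x$, we have
$\av{\mu_x}(\varphi)\to\gamma(\varphi)$ as $T\to\infty$ for all
$\varphi\in C_c(\RR^n)$. In this case $\gamma$ is called realizable.}

Homogeneity of the medium is expressed by the independence of $\gamma$ from $x$.
The substitution $r\to sr$ in (\ref{av}) shows that $\gamma(sW)=s^D\gamma(W)$.
We call every nonzero Radon measure with this scaling a {\it model}. In polar
coordinates it has the form $d\gamma=r^{D-1}dr\,d\sigma(\theta)$, where $\sigma$
is a finite measure on $S$.

A {\it kernel} is a real continuous function $H$ on $\RR^n\setminus\{0\}$ with
$H(sz)=s^{-D}H(z)$ for $s>0$. We identify it with its restriction to $S$. A real
function $\varphi$, in $C_c$ or in the Schwartz class, gives the kernel
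\be \label{Hphi}
H_\varphi(z)=\int_0^\infty\frac{\varphi(z/r)}{r^D}\,\frac{dr}{r},
\qquad \sigma(H_\varphi)=\gamma(\varphi).
\ee
Every kernel arises in this way: multiply it by a radial cutoff.

\st{Lemma 1.}{Let $\alpha$ be a finite measure and $\gamma$ a model. Then
$\av{\alpha}\to\gamma$ if and only if
\be \label{grow}
\alpha(B(0,r))=o\bigl(r^D\log(1/r)\bigr)\qquad(r\to0)
\ee
and, for every kernel $H$,
\be \label{trunc}
\frac1T\int_{|z|>e^{-T}}H\,d\alpha\to\sigma(H).
\ee}

To prove this, suppose first that $\av{\alpha}\to\gamma$. Spheres centred at $0$
are $\gamma$-null, so
$G(T)=\int_0^Te^{Dt}\alpha(B(0,e^{-t}))\,dt=T\gamma(B(0,1))+o(T)$. Hence
$e^{D(T-1)}\alpha(B(0,e^{-T}))\le G(T)-G(T-1)=o(T)$, which is (\ref{grow}).
Next, if $\varphi$ is supported in $B(0,R)$ with $R\ge1$, then
\[
\Bigl|\int_{e^{-T}}^1\frac{\varphi(z/r)}{r^D}\frac{dr}{r}
-H_\varphi(z){\bf 1}_{|z|>e^{-T}}\Bigr|\le C+Ce^{DT}{\bf 1}_{|z|\le Re^{-T}}.
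\]
Under (\ref{grow}) the $\alpha$-integral of the right side is $o(T)$. Both
implications now follow from (\ref{Hphi}).

\section{Realizable Models}

We use three properties of a model $\gamma$.

\medskip\noindent
(1) {\bf Complete positivity.} For a nonnegative $f\in C_c(\RR^n)$, define a
measure $\sigma_f$ on $S$ by
\[
\sigma_f(H)=\iint H(y-x)f(x)f(y)\,dx\,dy .
\]
A kernel is {\it copositive} if $\sigma_f(H)\ge0$ for all such $f$. The model is
{\it completely positive} if $\sigma(H)\ge0$ for every copositive kernel.

\medskip\noindent
(2) {\bf Positive definiteness.} The distributional Fourier transform
$\widehat\gamma$ is a nonnegative measure. Such a model is even.

\medskip\noindent
(3) {\bf Layering.} Write $D=m+\beta$, with $m$ an integer and $0<\beta\le1$. On
the subspace $\RR^m\times\RR\subset\RR^n$ put
\be \label{g0}
d\gamma_0=|t|^{\beta-1}\,du\,dt .
\ee
The model is {\it layered} if $\gamma=\int O_\#\gamma_0\,d\pi(O)$ for a finite
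positive measure $\pi$ on the orthogonal group. Here $\#$ denotes the image of a
measure.

\medskip
A compactly supported medium is called {\it regular} if $\mu(B(x,r))\asymp r^D$
uniformly for $x\in{\rm supp}\,\mu$ and $0<r\le1$.

\st{Theorem.}{Let $n\ge2$ and $0<D<n$.

\noindent{\rm(a)} A model is realizable if and only if it is completely positive.
Moreover, let $\omega:(0,1]\to[1,\infty)$ be nonincreasing, with
$\omega(r)\to\infty$ as $r\to0$ arbitrarily slowly. Then the medium can be chosen
with compact support and with
\be \label{mass}
\frac{r^D}{C\omega(r)}\le\mu(B(x,r))\le C\omega(r)\,r^D
\qquad(x\in{\rm supp}\,\mu,\ 0<r\le1).
\ee

\noindent{\rm(b)} Every layered model is realized by a regular medium, and every
realizable model is positive definite.

\noindent{\rm(c)} If $D\le1$ or $D\ge n-1$, then realizability, positive
definiteness and layering are equivalent. For $D\le1$ they hold exactly when the
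model is even.

\noindent{\rm(d)} If $1<D<n-1$, there is a smooth strictly positive function $c$
on $S$ such that $c(z/|z|)|z|^{D-n}dz$ is positive definite and not realizable.}

\section{Necessary Conditions}

Let $\gamma$ be the model of $\mu$. No regularity of $\mu$ is assumed. Choose a
bounded Borel set $E$ with $\mu(E)>0$ on which
$\sup_{T\ge1}\av{\mu_x}(B(0,1))$ is bounded. By a change of scale, the same holds
for every ball $B(0,R)$. Put $\nu=\mu|_E$. The Besicovitch differentiation
theorem gives $(\mu-\nu)(B(x,r))=o(\mu(B(x,r)))$ for $\nu$-almost every $x$, and
so $\av{\nu_x}\to\gamma$ at almost every such point. By dominated convergence,
the measure $\alpha=\int\nu_x\,d\nu(x)$ satisfies $\av{\alpha}\to\mu(E)\gamma$.

Let $H$ be a smooth copositive kernel. Let
$\psi_\varepsilon=\varepsilon^{-n}\psi(\cdot/\varepsilon)$, where $\psi$ is a
smooth even probability density with compact support. With
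$f=\nu*\psi_\varepsilon$ we obtain
\[
0\le\sigma_f(H)=\int H*\psi_\varepsilon*\psi_\varepsilon\,d\alpha .
\]
Since $D<n$, the kernel is locally integrable, and
\[
\bigl|H*\psi_\varepsilon*\psi_\varepsilon(z)-H(z){\bf 1}_{|z|>\varepsilon}\bigr|
\le C\varepsilon^{-D}(1+|z|/\varepsilon)^{-D-1}.
\]
The $\alpha$-integral of the right side is at most
$C\sum_{k\ge0}2^{-k}(2^k\varepsilon)^{-D}\alpha(B(0,2^k\varepsilon))$. By
(\ref{grow}) this is $o(\log(1/\varepsilon))$. Dividing by $\log(1/\varepsilon)$
and using (\ref{trunc}), we get $\sigma(H)\ge0$. A general copositive kernel can
be approximated from above by smooth kernels, which are again copositive. Thus
$\gamma$ is completely positive.

If $H$ is odd, both $H$ and $-H$ are copositive. Hence $\gamma$ is even. If
$\varphi$ is a real even Schwartz function with $\widehat\varphi\ge0$, then
$H_\varphi$ is copositive, so $\gamma(\varphi)\ge0$. Hence $\gamma$ is positive
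definite.

\section{Construction of Fractal Media}

We use a Moran construction whose generator varies with the level. Let
$A\subset B(0,R)$ be a set of $N\ge2^D$ points with minimal distance $s$. Put
$\lambda=N^{-1/D}$ and $L=\log(1/\lambda)$. We call $A$ a {\it pattern} if
$10\lambda R\le s$, and we define
\[
\sigma_A(H)=\frac1{N^2L}\sum_{a\ne b}H(b-a),\qquad
\varepsilon_A=\frac{\lambda R}{N^2L}\sum_{a\ne b}|b-a|^{-D-1},
\]
where $a,b\in A$. For a sequence of patterns $A_k$, put $\ell_0=1$,
$\ell_k=\lambda_1\cdots\lambda_k$, $T_k=\log(1/\ell_k)$ and
$r_k=\ell_{k-1}s_k/2$.

\st{Lemma 2.}{Suppose that $R_k$ is nonincreasing, $N_k+1/s_k=O(\log k)$,
$\varepsilon_{A_k}\to0$, and
$T_K^{-1}\sum_{k\le K}L_k\sigma_{A_k}\to\sigma\ne0$ weakly. Let $\mu$ be the law
of $\sum_{k\ge1}\ell_{k-1}a_k$, where the digits $a_k$ are independent and uniform
in $A_k$. Then $\mu$ has the model $r^{D-1}dr\,d\sigma$. Also $r_{k+1}\le r_k/5$,
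and for $x\in{\rm supp}\,\mu$, $k\ge2$ and $r_k\le r\le r_{k-1}$,
\be \label{two}
\frac{R_1^{-D}}{N_{k-1}N_k}\le\frac{\mu(B(x,r))}{r^D}\le\Bigl(\frac2{s_k}\Bigr)^D .
\ee}

For the proof, call the set of points with prescribed first $k$ digits a
$k$-cell. Its mass is $\ell_k^D$. Since $\lambda_i\le1/2$, its diameter is at
most $4\ell_kR_k\le0.8\,r_k$. If the digits of $x$ and $y$ first differ at level
$k$, where they equal $a_k$ and $b$, then
\be \label{diff}
y-x=\ell_{k-1}(b-a_k+w),\qquad |w|\le4\lambda_kR_k\le0.4\,s_k .
\ee
In particular $|y-x|\ge1.2\,r_k$. Also $r_{k+1}\le\ell_kR_k\le r_k/5$. It follows
that $B(x,r_k)\cap{\rm supp}\,\mu$ is exactly the $k$-cell of $x$. For
$r_k\le r\le r_{k-1}$ we thus have $\ell_k^D\le\mu(B(x,r))\le\ell_{k-1}^D$, which
gives (\ref{two}). In this range $k=O(\log(1/r))$, so $\mu_x$ satisfies
(\ref{grow}).

Let $H$ be a smooth kernel. By (\ref{diff}), the points that first differ from
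$x$ at level $k$ contribute $Y_k+O(Z_k)$ to $\int H(y-x)\,d\mu(y)$, where
\[
Y_k=\frac1{N_k}\sum_{b\ne a_k}H(b-a_k),\qquad
Z_k=\frac{\lambda_kR_k}{N_k}\sum_{b\ne a_k}|b-a_k|^{-D-1}.
\]
These variables depend only on $a_k$ and are $O(\log^Dk)$. Their means are
$L_k\sigma_{A_k}(H)$ and $L_k\varepsilon_{A_k}$. Since $T_K\ge K\log2$,
Kolmogorov's strong law gives
\[
\frac1{T_K}\int_{|y-x|>r_K}H(y-x)\,d\mu(y)\to\sigma(H)
\]
for $\mu$-almost every $x$. We have $\log(1/r_K)=T_K+o(K)$ and
$T_K-T_{K-1}=o(K)$, and level $K$ contributes $o(K)$ to the integral of $|H|$.
So (\ref{trunc}) holds along all radii. A countable dense family of smooth
kernels containing $|z|^{-D}$ gives (\ref{trunc}) for all kernels outside a
single null set. Lemma 1 completes the proof.

\medskip
Now let $\gamma$ be completely positive. The weak closure of the set of measures
$\sigma_f$ is a convex cone, because $c\sigma_f=\sigma_{\sqrt c f}$ and
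$\sigma_{f+g(\cdot-v)}\to\sigma_f+\sigma_g$ as $|v|\to\infty$. By the
Hahn--Banach theorem this cone contains $\sigma$. Weak convergence of positive
measures on $S$ is metrizable, so $\sigma_{f_j}\to\sigma$ for some nonzero $f_j$.
Replacing $f$ by $t^{D/2-n}f(\cdot/t)$ preserves $\sigma_f$ and multiplies
$\int f$ by $t^{D/2}$. We may therefore assume $\int f_j=1$.

Fix one such density $f$. For large $q$, divide space into cubes of side
$q^{-1/2}$. In each cube keep the fraction $f/\max f$ of the points of
$q^{-1}\mathbb Z^n$, evaluating $f$ at the centre and rounding down. The
resulting sets $P_q$ lie in a fixed ball and have $N\asymp q^n$ points. Their
uniform distributions tend to $f\,dx$. Counting lattice points gives
\[
N^{-2}\sum_{0<|a-b|<\eta}|a-b|^{-D}\le C\eta^{n-D},
\]
and hence $N^{-2}\sum_{a\ne b}H(b-a)\to\sigma_f(H)$.

Put $A=L^{-1/D}P_q$, where $L=D^{-1}\log N$. This dilation cancels the factor
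$1/L$ in the definition of $\sigma_A$. As $q\to\infty$, we get
\[
\sigma_A\to\sigma_f,\qquad R=CL^{-1/D}\to0,\qquad
\lambda R/s\le Cq^{1-n/D}\to0 .
\]
So $A$ is a pattern for large $q$, and
$\varepsilon_A\le(\lambda R/s)\,\sigma_A(S)\to0$.

A diagonal choice yields patterns $A^{(j)}$ with decreasing radii,
$\sigma_{A^{(j)}}\to\sigma$ and $\varepsilon_{A^{(j)}}\to0$. Take
$A_k=A^{(j(k))}$, where $j(k)$ increases to infinity slowly. Lemma 2 then
applies. In (\ref{two}) we have $r\le5^{2-k}R_1$, so a sufficiently slow growth
of $j(k)$ also gives (\ref{mass}). This proves part (a).

\section{Layered Media}

Let us prove that layered models have regular realizations. The substitution
$z=(|t|u,t)$ in (\ref{g0}) shows that the angular measure of $\gamma_0$ is
\[
\sigma_0(H)=\int_{\RR^m}\bigl[H(u,1)+H(u,-1)\bigr]\,du .
\]
The integral converges because $D>m$. For $m=0$ the variable $u$ is absent. Put
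$\kappa=2^{-1/\beta}\le1/2$ and $b_j=\lceil\kappa^{-j}\rceil$, and let
\[
{\cal C}_j=\Bigl\{\sum_{i=0}^{j-1}\epsilon_i\kappa^i:\epsilon_i\in\{0,1\}\Bigr\},
\qquad
P_j=\Bigl\{0,\frac1{b_j},\dots,\frac{b_j-1}{b_j}\Bigr\}^m\times{\cal C}_j .
\]
Then $|P_j|\asymp\kappa^{-jD}$, and the minimal distance is $\asymp\kappa^j$. For
$\kappa^j\le r\le1$, a ball of radius $r$ centred in ${\cal C}_j$ contains a
fraction $\asymp r^\beta$ of ${\cal C}_j$. The corresponding fraction for $P_j$
is $\asymp r^D$.

We sum $H$ over pairs in $P_j$, first fixing the difference $t$ of the last
coordinates. The average over the other coordinates is
\[
J(t)=b_j^{-m}\sum_{u\in b_j^{-1}\mathbb Z^m}H(u,t)\prod_{i=1}^m(1-|u_i|)_+ ,
\]
with the zero vector omitted. The value $t=0$ has probability $2^{-j}$, and
$J(0)=O(b_j^\beta)$, so it contributes $O(1)$. For the other values,
$|J(t)|\le C|t|^{-\beta}$. Moreover, $|t|^\beta J(t)$ is a Riemann sum that tends
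to $\int H(u,{\rm sgn}\,t)\,du$ when $t\to0$ and $b_j|t|\to\infty$.

Let $I_j=4^{-j}\sum_{c\ne c'}|c-c'|^{-\beta}$, summed over ${\cal C}_j$. Each
dyadic range of $|c-c'|$ contributes $O(1)$. Pairs that first differ in digit $i$
have probability $2^{-i-1}$ and distance at most $2\kappa^i$, so they contribute
at least a fixed positive amount. Thus $I_j\asymp j$, and
\be \label{lay}
|P_j|^{-2}\sum_{a\ne b}H(b-a)=\tfrac12I_j\,\sigma_0(H)+o(j).
\ee

Let $A^{(j)}$ consist of $q^n$ translates of $P_j$, placed in a cubic array whose
fixed spacing keeps them at distance at least $1$. Then $R=Cq$ and
$\lambda R/s\le Cq^{1-n/D}$. We fix $q$ so large that all $A^{(j)}$ are patterns.
For this $q$ we have $s\asymp\lambda\asymp\kappa^j$ and $L\asymp j$. Pairs in
different translates contribute $O(1/j)$ to $\sigma_{A^{(j)}}$. By (\ref{lay}),
after passing to a subsequence, $\sigma_{A^{(j)}}\to c\sigma_0$ with $c>0$. The
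bound on fractions in balls gives
$N^{-2}\sum_{a\ne b}|b-a|^{-D-1}=O(1/s)$, so $\varepsilon_{A^{(j)}}\to0$.

Normalize $\pi$ to a probability, and choose independent $O_k$ with law $\pi$.
Put $A_k=O_kA^{(j(k))}$, with $j(k)$ increasing slowly to infinity. By the strong
law, for almost every choice of the $O_k$, Lemma 2 applies with limit
$c\int O_\#\sigma_0\,d\pi(O)$. Fix one such choice. A constant multiple of the
resulting medium has the required model.

To check regularity, let $r_k\le r\le r_{k-1}$. The ball $B(x,r)$ contains the
$k$-cell of $x$, and it meets the support only in the $(k-1)$-cell of $x$. By
(\ref{diff}), the mass $\mu(B(x,r))/\ell_{k-1}^D$ lies between the fractions of
$A_k$ within distances $r/(2\ell_{k-1})$ and $2r/\ell_{k-1}$ of $a_k$. Since
$s_k/2\le r/\ell_{k-1}\le C$, both fractions are $\asymp(r/\ell_{k-1})^D$. So the
medium is regular. Together with Section 4, this proves part (b).

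\medskip
Part (c) follows from a standard Fourier representation (compare \cite{Kol,Mil}).
If $D\le1$, then $\gamma_0$ is carried by a line, and the polar decomposition
shows that every even model is layered. If $D\ge n-1$, then $\widehat\gamma_0$ is
a positive multiple of the measure $|\tau|^{n-D-1}d\tau$ on a line. For a positive
definite $\gamma$, the measure $\widehat\gamma$ is even and satisfies
$\widehat\gamma(sW)=s^{n-D}\widehat\gamma(W)$. It is therefore a mixture of
rotations of $\widehat\gamma_0$. Fourier inversion shows that $\gamma$ is
layered. Part (b) gives the remaining implications.

\section{Densities That Describe No Medium}

Let $1<D<n-1$, and write $z=(y,t)\in\RR^{n-1}\times\RR$. We add $N$ narrow cones
to a model carried by a hyperplane. Positive definiteness permits the cones to
carry a total weight of order $N$. We will show that a medium permits only
$o(N)$.

Choose vectors $\theta_j=(y_j,1)$, $1\le j\le N$, with $|y_j|<1$ and $N\ge n$,
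that have two properties:

\medskip\noindent
(G1) {\it Any $n$ of them, and so any three, are linearly independent.}

\noindent
(G2) {\it A vector that is not a multiple of any $\theta_j$ lies in at most two
of the planes ${\rm span}(\theta_i,\theta_j)$, $i<j$.}

\medskip\noindent
A generic choice has both properties. Indeed, by (G1), two planes with a common
index meet only in the corresponding line. For three planes with disjoint
indices, the existence of a common nonzero vector is an algebraic condition. It
does not hold identically, since the three lines through the pairs $y_i,y_j$ can
form a triangle.

Below, $\delta>0$ is taken small after these vectors have been fixed. The
constants $c,C,c_0,c_1$ do not depend on $N$ or $\delta$. Put
\[
\Gamma_j=\{(y,t):|y-ty_j|\le\delta|t|\},\qquad\Gamma=\bigcup_j\Gamma_j .
\]
Fix a smooth radial probability density $\chi$ supported in the unit ball of
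$\RR^{n-1}$. Let $\gamma_*$ be the measure $|y|^{D-n+1}dy$ on the hyperplane
$t=0$, and define
\be \label{ex}
\gamma_j(\varphi)=\iint\varphi\bigl(t(y_j+\delta u),t\bigr)\chi(u)|t|^{D-1}du\,dt,
\qquad \gamma=\gamma_*+c_0\delta^D\sum_{j=1}^N\gamma_j .
\ee
The model $\gamma_j$ is supported in $\Gamma_j$.

We first check positive definiteness. For $\xi=(\eta,\tau)$ we have
$\widehat\gamma_*=c_1|\eta|^{-D}$ with $c_1>0$, and
\[
\delta^D\widehat\gamma_j(\xi)=|\eta|^{-D}
G\Bigl(\frac{\xi\cdot\theta_j}{\delta|\eta|}\Bigr),\qquad
G(s)=\int_\RR|t|^{D-1}\widehat\chi(te_1)e^{-ist}dt .
\]
The last formula holds for distributions: truncate the $t$-integral and use the
local integrability of $|\eta|^{-D}$. The function $G$ is real and bounded, and
it vanishes at infinity. By (G1), there is $a_N>0$ such that, for each $\xi$, all
but at most $n-1$ indices satisfy $|\xi\cdot\theta_j|\ge a_N|\xi|$. For small
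$\delta$ it follows that
\[
\delta^D\sum_j|\widehat\gamma_j(\xi)|\le n\|G\|_\infty|\eta|^{-D}.
\]
With $c_0=c_1/(n\|G\|_\infty)$, the model (\ref{ex}) is positive definite.

We next construct a copositive kernel that excludes it. Put $h=N^{-1/D}$ and
\[
Q=\{|y|\le2,\ |t|\le1/4\},\quad Q'=Q+e_n,\quad
U=\bigcup_j\{|t|<h,\ |y-ty_j|<4\delta\}.
\]
For a probability measure $p$, let $u(p)$ be the probability that two independent
points with law $p$ have their difference in $U$.

\st{Lemma 3.}{For small $\delta$ the following holds. If $p,p'$ are probability
measures with supports $X\subset Q$, $X'\subset Q'$, and $X'-X\subset\Gamma$,
then $u(p)\,u(p')\ge h/(64N)$.}

To prove this, fix $0<\zeta<h$ such that, for all small $\delta$, the sets
$\Gamma_j\cap\{1/2\le t\le3/2\}$ are more than $\zeta$ apart. Give a pair
$(x,x')\in X\times X'$ the colour $j$ if $x'-x\in\Gamma_j$.

Suppose that a point $x\in X$ sees $k$ colours. Then $X'$ is covered by $k$ cones
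$x+\Gamma_j$. Cut $Q'$ into at most $2/h$ horizontal slabs of height less than
$h$. Two points in the same cone and slab have a difference with $|t|<h$ and
$|y-ty_j|\le3\delta$, which belongs to $U$. The Cauchy--Schwarz inequality gives
\be \label{cs}
u(p')\ge h/(2k).
\ee
This argument, like those below, also applies with $X$ and $X'$ exchanged. In
particular, $u(p)$ and $u(p')$ are at least $h/(2N)$.

If ${\rm diam}\,X\le\zeta$, a point of $X'$ sees only one colour. All differences
of $X$ then lie in $U$, so $u(p)=1$ and the lemma follows. The case
${\rm diam}\,X'\le\zeta$ is the same.

Assume that both diameters exceed $\zeta$, and take $a,b\in X$ with
$|a-b|\ge\zeta$. We claim that $a$ sees at most four colours when $\delta$ is
small. Otherwise let $\delta\to0$ along counterexamples, and pass to a
subsequence with fixed colours and convergent points. In the limit we obtain
$a\ne b$ and five relations
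\[
b-a=t_l\theta_{i_l}-t_l'\theta_{j_l},\qquad t_l,t_l'\ge1/2,\qquad l=1,\dots,5,
\]
with distinct $i_1,\dots,i_5$. If $b-a$ were a multiple of some $\theta_k$, a
relation with $i_l\ne k$ would contradict (G1). So $b-a$ is not such a multiple,
and $i_l\ne j_l$ for all $l$. Five distinct indices require at least three
distinct pairs $\{i_l,j_l\}$. This contradicts (G2) and proves the claim.

By (\ref{cs}) and its symmetric version, $u(p)u(p')\ge h^2/64$. Since $D>1$, we
have $h\ge1/N$, and Lemma 3 follows.

\medskip
Choose a continuous $g$ with ${\bf 1}_U\le g\le{\bf 1}_{2U}$. Put
$\Lambda=16\sqrt{N/h}$ and
\[
g[\nu]=\iint g(x'-x)\,d\nu(x)\,d\nu(x'),\qquad
\Delta[\nu,\nu']=\iint{\rm dist}(x'-x,\Gamma)\,d\nu(x)\,d\nu'(x').
\]
These functionals are continuous on the weakly compact set of pairs of
probability measures on $Q$ and $Q'$. By Lemma 3, $\Delta[p,p']=0$ implies
$\Lambda\sqrt{g[p]g[p']}\ge2$. So $\Delta$ is bounded away from zero on the
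compact set where $\Lambda\sqrt{g[p]g[p']}\le1$. Hence
$\Lambda\sqrt{g[p]g[p']}+K\Delta[p,p']\ge1$ everywhere, for some finite $K$ that
may depend on $N$ and $\delta$. By homogeneity, all finite measures $\nu$ on $Q$
and $\nu'$ on $Q'$ satisfy
\[
\nu(Q)\,\nu'(Q')\le\tfrac12\Lambda\bigl(g[\nu]+g[\nu']\bigr)+K\Delta[\nu,\nu'].
\]

Apply this to the restrictions of $f(x+v)\,dx$ to $Q$ and $Q'$, where $f\ge0$ is
in $C_c$, and integrate over $v\in\RR^n$. With the continuous function
$w(z)=|Q\cap(Q'-z)|$, the result is
\[
\iint\Psi(x'-x)f(x)f(x')\,dx\,dx'\ge0,\qquad
\Psi=\Lambda|Q|\,g+\bigl(K\,{\rm dist}(\cdot,\Gamma)-1\bigr)w .
\]
The same inequality holds for every dilation of $\Psi$. So $H_\Psi$ is
copositive, and by Section 4 every realizable model gives $\Psi$ a nonnegative
integral.

We evaluate this integral for (\ref{ex}). The term containing $K$ vanishes,
because $w=0$ on $t=0$ and the rest of $\gamma$ is carried by $\Gamma$. The
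function $w$ is at least a fixed positive constant on
$\Gamma_j\cap\{|t-1|\le1/4\}$, so $\gamma(w)\ge cN\delta^D$. Finally,
\[
\gamma(g)\le\gamma_*\{|y|<8\delta\}+c_0\delta^D\sum_j\gamma_j\{|t|<2h\}
\le C\delta^D(1+Nh^D)=2C\delta^D .
\]
Therefore
\[
\gamma(\Psi)\le\delta^D\bigl(CN^{(1+1/D)/2}-cN\bigr),
\]
which is negative for large $N$, since $D>1$.

Now average $\gamma$ over rotations with a smooth probability density
concentrated near the identity, and add a small multiple of $|z|^{D-n}dz$. Both
operations preserve positive definiteness and the strict inequality
$\gamma(\Psi)<0$. The new model has a smooth strictly positive density on $S$.
This proves part (d) and completes the proof of the theorem.

For integer $D=n-k$, layered and positive definite models correspond to the
$k$-Busemann--Petty bodies and the $k$-intersection bodies of convex geometry.
E.~Milman \cite{Mil} proved that these two classes differ for $2\le k\le n-2$.
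Part (d) excludes all media, rather than only mixtures of planes, and it holds
for noninteger $D$ as well.

\section{Fractional Integrals}

{\bf Riesz integral.} Taking $\pi$ to be a multiple of Haar measure shows that
$|z|^{D-n}dz$ is layered. So for every $0<D<n$ there is a regular medium such
that, for $\mu$-almost every $x$,
\[
\lim_{T\to\infty}\frac1T\int_{e^{-T}}^1\frac{\mu(x+rW)}{r^D}\frac{dr}{r}
=\int_W|z|^{D-n}dz
\]
for all bounded Borel sets $W$ with boundary of zero volume. For $n=3$ this is
the mass equation of \cite{T05}, up to normalization. Its origin is a typical
material point.

\medskip\noindent
{\bf Bounds on anisotropy.} Define the orientation tensor of a model by
$F_{ik}=\sigma(\theta_i\theta_k)/\sigma(S)$.

\st{Corollary 1.}{A symmetric matrix $F$ is the orientation tensor of a
realizable model if and only if it has trace $1$ and eigenvalues in $[0,1/D]$.
Each such matrix is attained by a regular medium.}

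We use Gaussian moments, as in \cite{Pr}. Radial integration gives, for a unit
vector $e$,
\be \label{gauss}
D\,e\cdot Fe=\frac{\gamma\bigl((z\cdot e)^2e^{-|z|^2/2}\bigr)}
{\gamma\bigl(e^{-|z|^2/2}\bigr)} .
\ee
The function $(1-(z\cdot e)^2)e^{-|z|^2/2}$ has a nonnegative Fourier transform,
so (\ref{gauss}) is at most $1$. Conversely, $\gamma_0$ has
$DF={\rm diag}(1,\dots,1,\beta,0,\dots,0)$. The permutations of this diagonal are
the vertices of the polytope $\{0\le x_k\le1,\ \sum x_k=D\}$. Layered models
therefore attain every allowed matrix. In particular, for $n=3$ and $D>2$, the
sharp range of each eigenvalue is $[(D-2)/D,\,1/D]$.

\medskip\noindent
{\bf Product measures.} Let $\alpha_k>0$ and $D=\sum_k\alpha_k<n$.

\st{Corollary 2.}{The model $\prod_k|z_k|^{\alpha_k-1}dz$ is realizable if and
only if $\alpha_k\le1$ for every $k$.}

Indeed, (\ref{gauss}) gives $DF={\rm diag}(\alpha_k)$, so the condition is
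necessary. If it holds, use the Feynman formula over the indices with
$\alpha_k<1$:
\[
\prod_k|z_k|^{\alpha_k-1}=c\int_{t_k\ge0,\ \sum t_k=1}
\Bigl(\sum_kt_kz_k^2\Bigr)^{(D-n)/2}\prod_kt_k^{-(1+\alpha_k)/2}\,dt .
\]
Add $\varepsilon|z|^2$ to each quadratic form. The integrand becomes a multiple
of an invertible linear image of the Riesz model. Such an image is realized by
the corresponding image of the medium. So the mixture is completely positive.
Dominated convergence on $S$ preserves this property as $\varepsilon\to0$, and
part (a) applies.

Exponents $\alpha_k>1$ were proposed in \cite{T14} for fractal trajectories and
chains. Corollary 2 shows that these product densities cannot be the scale
average of a mass distribution around its material points.

\section{Equation of Continuity}

Let a compactly supported medium with model $\gamma$ be transported by the flow
$\Phi_t$ of a $C^1$ velocity field ${\bf v}$ with bounded gradient. Let
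$M_t=\nabla\Phi_t(x)$ be the deformation gradient.

\st{Proposition.}{For $\mu$-almost every $x$, the scale average of the
transported medium around $\Phi_t(x)$ converges to $\gamma_t=(M_t)_\#\gamma$.}

For $\varphi\in C_c$, the difference
\[
\varphi\bigl((\Phi_t(y)-\Phi_t(x))/r\bigr)-\varphi\bigl(M_t(y-x)/r\bigr)
\]
vanishes outside a ball $B(x,Cr)$, and it tends to zero uniformly as $r\to0$. The
averages $\av{\mu_x}(B(0,C))$ are bounded, so the difference does not contribute
to the limit. This proves the proposition.

Since $\dot M_t=(\nabla{\bf v})M_t$, we obtain, in the sense of distributions,
\[
\partial_t\gamma_t+{\rm div}_{\bf R}({\bf V}\gamma_t)=0,\qquad
{\bf V}=\nabla{\bf v}(\Phi_t(x),t)\,{\bf R}.
\]
This is a small-separation form of the conservation of pairs, which is familiar
in cosmology \cite{Pee}. If $d\gamma_t=\rho({\bf R},t)|{\bf R}|^{D-n}d{\bf R}$,
it reads
\be \label{cont}
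\frac{\partial\rho}{\partial t}+{\bf V}\cdot\nabla_{\bf R}\rho
+\Bigl((D-n)\frac{{\bf R}\cdot{\bf V}}{|{\bf R}|^2}
+{\rm div}_{\bf R}{\bf V}\Bigr)\rho=0 .
\ee

For $n=3$ this has the form of the fractional equation of continuity in
\cite{T05}. Here, however, ${\bf R}$ is the position relative to a material
point, and ${\bf V}$ is the linearized relative velocity. With this meaning the
equation is exact and Galilean invariant. It also shows that an isotropic model
remains isotropic if and only if the symmetric part of $\nabla{\bf v}$ is scalar
along the trajectory. In that case $\dot\rho=-(D/n)\rho\,{\rm div}\,{\bf v}$.

\section{Conclusion}

A power-law density of states is the scale average of a medium exactly when it is
completely positive. In physical space this gives three regimes. For $D\le1$,
inversion symmetry is the only condition. For $2\le D<3$, the Fourier transform
must be nonnegative, and this is enough. In both regimes the medium can be chosen
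to obey the mass law up to constants at all of its points. For $1<D<2$, a smooth
positive density with a nonnegative Fourier transform may still describe no
medium.

In the last regime our criterion is an infinite family of inequalities, and we do
not know whether the arbitrarily slow factor $\omega$ in (\ref{mass}) can always
be removed. The results concern the distribution and transport of mass. They do
not address constitutive laws for stress or diffusion.

\begin{thebibliography}{99}

\bibitem{T05} V.E. Tarasov, Continuous medium model for fractal media,
Phys. Lett. A 336 (2005) 167--174.

\bibitem{LO} J. Li, M. Ostoja-Starzewski, Fractal solids, product measures and
fractional wave equations, Proc. R. Soc. A 465 (2009) 2521--2536.

\bibitem{T14} V.E. Tarasov, Anisotropic fractal media by vector calculus in
non-integer dimensional space, J. Math. Phys. 55 (2014) 083510.

\bibitem{Cal} G. Calcagni, Geometry of fractional spaces,
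Adv. Theor. Math. Phys. 16 (2012) 549--644.

\bibitem{Bal} A.S. Balankin, A continuum framework for mechanics of fractal
materials I, Eur. Phys. J. B 88 (2015), doi:10.1140/epjb/e2015-60189-y.

\bibitem{Mar} J.M. Marstrand, The $(\varphi,s)$ regular subsets of $n$-space,
Trans. Amer. Math. Soc. 113 (1964) 369--392.

\bibitem{NZG} R.R. Nigmatullin, W. Zhang, I. Gubaidullin, Accurate relationships
between fractals and fractional integrals: new approaches and evaluations,
Fract. Calc. Appl. Anal. 20 (2017), doi:10.1515/fca-2017-0066.

\bibitem{BF} T. Bedford, A.M. Fisher, Analogues of the Lebesgue density theorem
for fractal sets of reals and integers, Proc. London Math. Soc. 64 (1992) 95--124.

\bibitem{Z} U. Z\"ahle, Self-similar random measures I,
Probab. Theory Related Fields 80 (1988) 79--100.

\bibitem{Gr} S. Graf, On Bandt's tangential distribution for self-similar
measures, Monatsh. Math. 120 (1995) 223--246.

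\bibitem{MP} P. M\"orters, D. Preiss, Tangent measure distributions of fractal
measures, Math. Ann. 312 (1998) 53--93.

\bibitem{H} M. Hochman, Dynamics on fractals and fractal distributions,
arXiv:1008.3731.

\bibitem{KSS} A. K\"aenm\"aki, T. Sahlsten, P. Shmerkin, Structure of
distributions generated by the scenery flow, J. London Math. Soc. 91 (2015)
464--494; Dynamics of the scenery flow and geometry of measures, arXiv:1401.0231.

\bibitem{Tor} S. Torquato, Necessary conditions on realizable two-point
correlation functions of random media, arXiv:cond-mat/0606577.

\bibitem{DDFV} C. Dobre, M. D\"ur, L. Frerick, F. Vallentin, A copositive
formulation for the stability number of infinite graphs, arXiv:1305.1819.

\bibitem{Kol} A. Koldobsky, Fourier Analysis in Convex Geometry,
Amer. Math. Soc., Providence, 2005.

\bibitem{Mil} E. Milman, Generalized intersection bodies are not equivalent,
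Adv. Math. 217 (2008) 2822--2840.

\bibitem{Pr} D. Preiss, Geometry of measures in $\RR^n$: distribution,
rectifiability, and densities, Ann. of Math. 125 (1987) 537--643.

\bibitem{Pee} P.J.E. Peebles, The Large-Scale Structure of the Universe,
Princeton University Press, Princeton, 1980.

\end{thebibliography}

\end{document}
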